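\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The smallest diameter of graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In every dimension, the classical associahedron is shown to have the smallest diameter among the associahedra of connected graphs, as was expected by Thibault Manneville and Vincent Pilaud. More generally, the associahedron of a connected graph with $d+1$ vertices and $e$ edges has diameter at least $e+d-4-\sqrt{12(e-d)}$. This bound is asymptotically sharp over the whole range of $d$ and $e$. Exact diameters are obtained for several infinite families of graphs.
\end{abstract}

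\section{Introduction}

Graph associahedra were constructed by Michael Carr and Satyan Devadoss \cite{CD06}, and they also appear among the generalized permutohedra of Alexander Postnikov \cite{Pos09}. Each connected graph $G$ with $d+1$ vertices gives rise to such a polytope, of dimension $d$. Paths give the classical associahedra, cycles give the cyclohedra, and complete graphs give the permutohedra. The vertices of the polytope are the search trees on $G$, and its edges are the rotations between them. Its diameter, denoted by $\Delta(G)$, is therefore the number of rotations needed in the worst case to turn one search tree into another.

When $G$ is a path, $\Delta(G)=2d-4$ for all $d>9$. Daniel Sleator, Robert Tarjan, and William Thurston proved this for large $d$ \cite{STT88}, and Lionel Pournin proved it in full \cite{Pou14}. For arbitrary graphs, Thibault Manneville and Vincent Pilaud obtained the following bounds \cite{MP15}:

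\begin{theorem}\label{thm:MP}
If $G$ is a connected graph with $d+1$ vertices and $e$ edges, then
$$
\max\{e,2d-18\}\leq\Delta(G)\leq\binom{d+1}{2}.
$$
\end{theorem}

Complete graphs attain the upper bound. Manneville and Pilaud expected paths to be the opposite extreme, so that $2d-18$ could be replaced by $2d-4$. The corresponding statement for face numbers is a theorem of Victor Buchstaber and Vadim Volodin \cite{BV11}. Diameters have since been estimated or computed for cycles \cite{Pou17}, trees \cite{CLP18}, caterpillars \cite{Ber22}, and trivially perfect and complete split graphs \cite{CPV22}, but the general lower bound does not appear to have been improved.

This problem is solved here. It will be shown that $\Delta(G)\geq2d-2$ for every connected graph other than a path. Hence paths minimize the diameter in every dimension, and they are the only minimizers unless $d=3$. It will further be shown that
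$$
\Delta(G)\geq e+d-4-\sqrt{12(e-d)}
$$
for every connected graph, and that the smallest diameter for given $d$ and $e$ is asymptotic to $e+d$. For instance, when $e=2d$, the smallest diameter is $3d+O(\sqrt{d})$, while Theorem \ref{thm:MP} gives $2d$.

The proofs describe search trees by means of linear orders. Throughout, $G$ is a simple connected graph with $d+1$ vertices and $e$ edges, and an \emph{order} on $G$ is a linear order of its vertices.

\begin{definition}
Consider an order on $G$. The tube of a vertex $v$ is the set of vertices that can be reached from $v$ without visiting any vertex that precedes $v$. The family of these $d+1$ tubes is the search tree of the order.
\end{definition}

Under inclusion, the tubes form a rooted tree, whose nodes are identified with the corresponding vertices of $G$. The root is the first vertex of the order.

\begin{definition}
A swap is the exchange of two consecutive vertices $u$ and $v$ in an order on $G$. It is called a rotation if $u$ and $v$ are joined by a path whose inner vertices follow both of them.
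\end{definition}

A swap that is not a rotation changes no tube. Now consider a rotation of $u$ and $v$, where $u$ initially comes first and has tube $X$. Afterwards, the tube of $v$ is $X$, the tube of $u$ is the component of $X\setminus\{v\}$ that contains $u$, and the other vertices keep their tubes. Thus exactly one member of the search tree is replaced, namely the former tube of $v$. The orders with a given search tree are its linear extensions, and they are connected by swaps that are not rotations. The usual description of the graph of the associahedron of $G$ (see \cite{CPV22,MP15}) can therefore be stated as follows:

\begin{proposition}
In the graph of the associahedron of $G$, the distance between the search trees of two orders is the least number of rotations in a sequence of swaps from one order to the other.
\end{proposition}

For a pair $P=(\sigma,\tau)$ of orders, this distance is denoted by $\delta(P)$. Two vertices are \emph{inverted} in $P$ if $\sigma$ and $\tau$ rank them differently.

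The main tool, given in Section \ref{sec:tools}, is a condition under which deleting a vertex of degree $k$ lowers $\delta(P)$ by at least $k+1$. Repeated deletions reduce the problem to pairs of orders on stars, on cycles, and on one further tree, which are studied in Section \ref{sec:pairs}. The number of edges is taken into account in Section \ref{sec:edges}. The main results and several exact diameters are derived in Section \ref{sec:main}. Section \ref{sec:discussion} describes the graphs whose associahedron can have diameter less than $2d$ and lists what remains open.

\section{Results on rotation distances}\label{sec:tools}

Two known results are recalled first. The values for $d\leq9$ in the next statement are from \cite{STT88}, and the others are from \cite{Pou14}.

\begin{theorem}\label{thm:path}
If $G$ is a path, then $\Delta(G)$ is equal to $0$, $1$, $2$, $4$, $5$, $7$, $9$, $11$, $12$, $15$ for $d=0,\ldots,9$ respectively, and to $2d-4$ for $d>9$.
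\end{theorem}

Let $H$ be a connected subgraph of $G$. Restricting a pair $P$ of orders on $G$ to the vertices of $H$ gives a pair $P|H$, whose distance is measured in $H$. The following lemma is a form of the monotonicity theorem of \cite{MP15} and of the projection lemmas of \cite{CLP18,CPV22}.

\begin{lemma}\label{lem:restrict}
Every sequence of swaps between the two orders in $P$ contains at least $\delta(P|H)$ rotations that exchange two vertices of $H$. In particular, $\Delta(G)\geq\Delta(H)$.
\end{lemma}
\begin{proof}
The swaps of two vertices of $H$ form a sequence between the two orders in $P|H$. Any such swap that is a rotation in $H$ is also a rotation in $G$.
\end{proof}

\subsection{Deleting a vertex from a pair of orders}

Let $v$ be a vertex such that $G-v$ is connected, and write $P-v$ for $P|(G-v)$. Denote by $\vartheta(P,v)$ the least number of rotations that involve $v$ in a sequence between the two orders in $P$. By Lemma \ref{lem:restrict},
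\begin{equation}\label{eq:delete}
\delta(P)\geq\delta(P-v)+\vartheta(P,v).
\end{equation}

The method of bounding a distance by deleting vertices one at a time, while showing that each deletion suppresses enough moves, is the one used by Pournin for triangulations \cite{Pou14}. It will be applied here through the following estimate.

\begin{theorem}\label{thm:delete}
Let $P$ be a pair of orders on $G$, and $v$ a vertex such that $G-v$ is connected. Let $Z$ be a connected set of vertices whose first element is $v$ in both orders. Assume that, among the vertices inverted with $v$, there are $p$ neighbors of $v$ and $q$ other vertices with a neighbor in $Z$. Then
$$
\delta(P)\geq\delta(P-v)+p+\min\{2,q\}.
$$
\end{theorem}
\begin{proof}
Consider a sequence of swaps between the two orders. Each vertex inverted with $v$ lies outside $Z$ and is swapped with $v$ at least once. For the $p$ neighbors of $v$, these swaps are rotations.

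If $v$ is never swapped with a vertex of $Z$, then $Z\setminus\{v\}$ follows $v$ throughout the sequence. In this case, the swaps of $v$ with the $q$ other vertices are rotations as well, because $Z$ provides the required paths.

Otherwise, consider the first and the last swap of $v$ with a vertex of $Z$. These swaps are distinct, since $v$ must return to the first position in $Z$. When either of them takes place, the remaining vertices of $Z$ follow the two exchanged vertices. As $Z$ is connected, both swaps are rotations.

Hence $\vartheta(P,v)\geq p+\min\{2,q\}$, and the result follows from (\ref{eq:delete}).
\end{proof}

For trees, the hypothesis of this theorem can be maintained while leaves are added.

\begin{definition}
A pair $(\sigma,\tau)$ of orders on a tree is extendable if, for every vertex $u$, there are final segments $F$ of $\sigma$ and $F'$ of $\tau$, both containing $u$, such that the component of $u$ in $F\cap F'$ is adjacent to at least two vertices of the symmetric difference $F\triangle F'$.
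\end{definition}

\begin{corollary}\label{cor:extend}
Let $P$ be an extendable pair on a tree $H$ with $h+1$ vertices. If $H$ is a subgraph of $G$, then $\Delta(G)\geq\delta(P)+2(d-h)$.
\end{corollary}
\begin{proof}
Attach a new leaf $v$ to a vertex $u$ of $H$, and let $F$ and $F'$ be the final segments associated with $u$. Insert $v$ immediately before $F$ in $\sigma$ and immediately before $F'$ in $\tau$. Let $Z$ consist of $v$ and of the component of $u$ in $F\cap F'$. Theorem \ref{thm:delete} applies with $q\geq2$, so the new pair has distance at least $\delta(P)+2$.

The new pair is extendable. For $v$, use the segments $F\cup\{v\}$ and $F'\cup\{v\}$. For any other vertex, use its former segments, adding $v$ to them where this is needed to keep them final segments. The construction can thus be repeated until $H$ has grown into a spanning tree of $G$, and Lemma \ref{lem:restrict} completes the proof.
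\end{proof}

\subsection{Moving a vertex to the root}

The upper bounds rely on a variant of the argument used for paths in \cite{STT88} and for subdivided stars in \cite{MP15}. Fix a vertex $x$. A tube is \emph{attached} to $x$ if it contains a neighbor of $x$ but not $x$ itself. The number of such tubes in a search tree $T$ is denoted by $\beta(T)$. A \emph{tail} at $x$ is a component of $G-x$ that is a path $t_1,\ldots,t_r$ in which only $t_1$ is adjacent to $x$.

Consider an order with search tree $T$. Let $T^*$ be the search tree with root $x$ that has the tubes $\{t_1,\ldots,t_i\}$ in each tail, and the tubes of the restricted order in every other component of $G-x$.

\begin{lemma}\label{lem:lift}
The search tree $T$ can be transformed into $T^*$ by $\beta(T^*)-\beta(T)$ rotations.
\end{lemma}
\begin{proof}
Move $x$ to the front of the order by swaps. Each rotation among these swaps replaces the tube of $x$ by a tube attached to $x$. Then, as long as a tail contains a tube that avoids $t_1$, choose a maximal such tube and rotate the corresponding vertex with its parent. The tube of the parent contains $t_1$, and so does the new tube. Hence every rotation increases $\beta$ by one, and the process ends at $T^*$.
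\end{proof}

\begin{corollary}\label{cor:upper}
If $H_1,\ldots,H_s$ are the components of $G-x$ that are not tails, then
$$
\Delta(G)\leq2d+\Delta(H_1)+\cdots+\Delta(H_s).
$$
\end{corollary}
\begin{proof}
Since $\beta$ never exceeds $d$, two search trees $S$ and $T$ are within $d$ rotations of $S^*$ and $T^*$ respectively. The latter two have root $x$ and differ only inside $H_1,\ldots,H_s$.
\end{proof}

\section{Pairs of orders on three kinds of graphs}\label{sec:pairs}

A connected graph is a path, is a cycle, or contains a star with three leaves. Stars and cycles are treated first. The third construction is only needed for one of the exact diameters and for Section~\ref{sec:discussion}.

\subsection{Stars}

Consider the star with center $o$ and leaves $a_1,\ldots,a_k$. Let $P_k=(\sigma,\tau)$ and $P'_k=(\sigma,\tau')$, where
$$
\sigma=(a_1,\ldots,a_k,o),\qquad\tau=(a_k,\ldots,a_1,o),\qquad\tau'=(a_k,\ldots,a_2,o,a_1).
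$$
The diameter of the associahedra of stars is known, and it is obtained from pairs of this kind \cite{CPV22,MP15}. The short count is included because explicit extendable pairs are required.

\begin{proposition}\label{prop:star}
If $3\leq k\leq5$, then $P_k$ and $P'_k$ are extendable and $\delta(P_k)\geq\binom{k}{2}$. In addition, $\delta(P'_3)\geq4$ and $\delta(P'_4)\geq7$.
\end{proposition}
\begin{proof}
Take the final segments that start at $a_i$, except that the segment of $\tau'$ starts at $o$ when $i=1$. Their intersection is $\{a_i,o\}$, and the other $k-1$ leaves lie in their symmetric difference. Hence both pairs are extendable.

Consider a sequence of swaps between the two orders in either pair, and let $j$ be the number of leaves that are swapped with $o$ at some point. Any two leaves are inverted. If one of them is never swapped with $o$, then it always precedes $o$, and their swap is a rotation. This accounts for $\binom{k}{2}-\binom{j}{2}$ rotations.

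For $P_k$, at least $2j$ further rotations involve $o$, and $2j\geq\binom{j}{2}$ when $j\leq5$. For $P'_k$, the integer $j$ is positive and at least $2j-1$ further rotations involve $o$. As $2j-1>\binom{j}{2}$ when $1\leq j\leq4$, the result follows.
\end{proof}

\subsection{Cycles}

The diameter of cyclohedra is asymptotic to $5d/2$ \cite{Pou17}. A weaker bound that holds in every dimension is needed here. Its proof counts alternations, an idea due to Robert Wilber \cite{Wil89} that was applied to graph associahedra in \cite{CLP18}.

\begin{proposition}\label{prop:cycle}
If $G$ is a cycle, then $\Delta(G)\geq2d-2$.
\end{proposition}
\begin{proof}
For the triangle, $\Delta(G)=3$. Assume that $d\geq3$. Choose two vertices $x$ and $y$, called the \emph{poles}, whose removal leaves two \emph{sides} $A$ and $B$ with $0\leq|A|-|B|\leq1$.

Consider an order on $G$ and a pole $z$. Let $N_z$ be the number of vertices $u\in A\cup B$ that come first among the vertices of the arc from $u$ to $z$ avoiding the other pole. List, in the given order, the vertices of $A\cup B$ whose tube contains $z$, and replace each by the name of its side. Call $W_z$ the resulting word and $R_z$ its number of maximal blocks of equal letters. Define
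$$
\Phi=N_y+R_y-N_x-R_x.
$$

Let $\sigma$ start with $x$, then alternate between $A$ and $B$, traversing both sides from $x$ towards $y$, and end with $y$. Then $\Phi=2(d-1)$ for $\sigma$, and $\Phi=-2(d-1)$ for the reverse of $\sigma$. A swap that is not a rotation exchanges two vertices with disjoint tubes, and it leaves $\Phi$ unchanged. It thus suffices to show that a rotation changes $\Phi$ by at most $2$.

Consider a rotation of $u$ and $v$, and let $X$ be the tube of whichever comes first. Exchanging the two poles does not affect $\Phi$. Three cases remain.

First assume that $u$ and $v$ lie on the same side. Each of $N_x$ and $N_y$ changes by at most $1$. The word of a pole outside $X$ is unchanged. In the word of a pole in $X$, the vertices $u$ and $v$ contribute one or two consecutive copies of the same letter, both before and after the rotation. Hence $R_x$ and $R_y$ are unchanged.

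Next assume that $u$ and $v$ lie on different sides, so that $N_x$ and $N_y$ are unchanged. If $X$ is the whole cycle, then the first two letters of each word are exchanged, and each of $R_x$ and $R_y$ changes by at most $1$. Otherwise, $X$ is an arc in which exactly one pole $z$ lies between $u$ and $v$. Two consecutive letters of $W_z$ are exchanged, so $R_z$ changes by at most $2$. The word of the other pole $z'$ can only change if $z'\in X$. Then $X$ contains a whole side, say $A$, and every vertex outside $X$ belongs to $B$. It follows that $W_{z'}$ starts with a non-empty block of letters $B$ contributed by vertices outside $X$. The rotation only lengthens or shortens this block, so $R_{z'}$ is unchanged.

Finally assume that a pole $z$ is exchanged with a vertex $u$ of one side, say $A$. The word $W_z$ gains or loses a last letter, so each of $N_z$ and $R_z$ changes by at most $1$. For the other pole $z'$, the number $N_{z'}$ is unchanged. The word $W_{z'}$ only changes if $z$ separates $u$ from $z'$ within $X$. Then $X$ is a proper arc that contains $B$ and both poles. The letter of $u$ is therefore inserted or removed just after another letter $A$, and $R_{z'}$ is unchanged.
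\end{proof}

\subsection{A spider with three legs}

A \emph{spider} is a tree made of a center $o$ and of at least three tails at $o$, called its \emph{legs}. Let $q\geq83$, and consider the spider with legs $\{a\}$, $\{b_1,\ldots,b_q\}$, and $\{c_1,\ldots,c_q\}$. The long legs are numbered from their leaves, so that $b_q$ and $c_q$ are adjacent to $o$. Here $d=2q+1$. Let $Q$ be the pair formed by
\begin{align*}
\sigma&=(a,\ b_1,b_2,b_3,\ \ b_4,c_1,b_5,c_2,\ldots,b_q,c_{q-3},\ \ c_{q-2},c_{q-1},c_q,\ o),\\
\tau&=(c_1,c_2,\ \ c_3,b_1,c_4,b_2,\ldots,c_q,b_{q-2},\ \ b_{q-1},b_q,\ a,\ o).
\end{align*}
Note that $b_i$ precedes $c_j$ in $\sigma$ exactly when $i\leq j+3$, and that $c_j$ precedes $b_i$ in $\tau$ exactly when $j\leq i+2$.

The pair $Q-a$ is close to the extremal pair of \cite{Pou14}. Label the vertices of a convex $n$-gon cyclically by the integers modulo $n$, where $n>12$. Call $Y_s$ the zigzag triangulation whose diagonals $\{i,j\}$ are those with $i+j\in\{s,s+1\}$. Pournin constructs two triangulations $A_n^-$ and $A_n^+$ and proves that their flip distance is $2n-10$ \cite[Sections 3.1 and 5]{Pou14}. By their definition, they coincide with $Y_7$ and $Y_1$ respectively, except inside one quadrilateral or pentagon at each end of the zigzag. Each of these four polygons can be retriangulated with at most two flips. Hence $Y_7$ and $Y_1$ have flip distance at least $2n-18$.

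\begin{lemma}\label{lem:zigzag}
The pair $Q-a$ has distance at least $4q-21$.
\end{lemma}
\begin{proof}
Let $n=2q+3$, and label the path $b_1,\ldots,b_q,o,c_q,\ldots,c_1$ from $1$ to $n-2$. Sending each proper tube $\{i,\ldots,j\}$ to the diagonal $\{i-1,j+1\}$ is the standard correspondence that turns search trees into triangulations and rotations into flips. The tube left after removing $b_1,\ldots,b_i$ and $c_1,\ldots,c_j$ becomes the diagonal $\{i,-1-j\}$.

The triangulation given by $\sigma$ thus coincides with $Y_2$ outside a pentagon and a hexagon. The one given by $\tau$ coincides with $Y_{-4}$ outside a quadrilateral and a pentagon. Retriangulating these polygons takes at most $2+4+1+2$ flips. As $n$ is odd, a cyclic relabeling sends $(Y_2,Y_{-4})$ to $(Y_7,Y_1)$. Therefore $\delta(Q-a)\geq2n-27=4q-21$.
\end{proof}

\begin{theorem}\label{thm:Q}
The pair $Q$ is extendable and $\delta(Q)\geq2d$.
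\end{theorem}
\begin{proof}
For $u\neq o$, take the two final segments that start at $u$. Their intersection contains the path from each of its vertices to $o$, so it is connected. If $u=b_i$, then $a$ and $c_{\min\{i+2,q\}}$ are adjacent to this intersection and lie in the symmetric difference. The same holds for $a$ and $b_{\min\{j+3,q\}}$ if $u=c_j$, and for $b_q$ and $c_q$ if $u=a$. The segments of $a$ also serve for $o$. Hence $Q$ is extendable.

Consider a sequence of swaps from $\sigma$ to $\tau$. Say that a vertex $u\neq o$ is \emph{exposed} in an order if it precedes all the other vertices of the path from $u$ to $o$. All $d$ such vertices are exposed in $\sigma$ and in $\tau$. A swap of vertices from different legs does not change the set of exposed vertices. It is a rotation exactly when both vertices are exposed, and it is then called a \emph{crossing}. Any other swap exchanges a vertex $u$ with a vertex $w$ on the path from $u$ to $o$, and it can only change whether $u$ is exposed. If it does, then it is a rotation, and either $w=o$ or $w$ is exposed both before and after the swap.

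Let $K$ be the set of vertices that stay exposed throughout the sequence, and let $\chi$ be the number of crossings. By the previous paragraph, the sequence contains at least
\begin{equation}\label{eq:count}
2(d-|K|)+\chi
\end{equation}
rotations. Write $k=|K\setminus\{a\}|$. Each vertex of $K\setminus\{a\}$ is inverted with $a$ and always precedes $o$, so its swap with $a$ is a crossing. Hence at least $k$ crossings involve $a$. If $k\geq23$, then Lemmas \ref{lem:restrict} and \ref{lem:zigzag} provide $4q-21+23=2d$ rotations. Assume from now on that $k\leq22$. By (\ref{eq:count}), it suffices to show that $\chi\geq2|K|$.

First assume that $K$ contains none of $a$, $b_q$, and $c_q$. Let $b_i\in K$. All the vertices $c_j$ with $j>i$ follow $b_i$ in $\sigma$, and $c_{i+1}$ precedes $b_i$ in $\tau$. Consider the first swap of $b_i$ with such a vertex $c_j$. At that time, $c_{j+1},\ldots,c_q$ and $o$ follow both vertices, so this swap is a crossing. Similarly, if $c_j\in K$, then the last swap of $c_j$ with a vertex $b_i$ such that $i>j$ exists and is a crossing. These $k$ crossings are distinct and do not involve $a$. Therefore $\chi\geq2k=2|K|$.

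Now assume that $K$ contains a vertex $y\in\{a,b_q,c_q\}$. Say that an exposed vertex is \emph{locked} if it precedes $y$ and the next exposed vertex belongs to another leg. A swap that is not a crossing can alter the ordered list of exposed vertices in only two ways. It inserts or removes a vertex immediately before an exposed vertex of the same leg, or it inserts or removes a vertex at the end of the list, after $y$. Neither operation changes the set of locked vertices. A crossing changes the status of at most three vertices: the two that it exchanges and the exposed vertex before them.

The $2q-6$ vertices $c_3,b_1,\ldots,c_{q-1},b_{q-3}$ are locked in $\tau$. At least $2q-28$ of them lie outside $K$, and each of those fails to be locked at some point. Since $q\geq83$,
$$
\chi\geq\frac{2q-28}{3}\geq46\geq2|K|,
$$
as required.
\end{proof}

\section{A lower bound in terms of the number of edges}\label{sec:edges}

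Corollary \ref{cor:extend} uses only a spanning tree of $G$. In this section, Theorem \ref{thm:delete} is applied to $G$ itself, so that the other edges also contribute.

Let $o$ be a vertex with distinct neighbors $a_1,\ldots,a_k$, where $3\leq k\leq5$. Denote by $\varepsilon$ the number of edges between two of $a_1,\ldots,a_k$. For a vertex $v$ outside $\{o,a_1,\ldots,a_k\}$, let $j(v)$ be the number of its neighbors among $a_1,\ldots,a_k$. Summing over all such vertices, define
$$
\lambda=\varepsilon+\sum_v\max\{0,j(v)-k+2\}.
$$

\begin{theorem}\label{thm:lambda}
With the above notation,
$$
\Delta(G)\geq e+d-\frac{k(5-k)}{2}-\lambda.
$$
\end{theorem}
\begin{proof}
Choose a spanning tree of $G$ rooted at $o$, in which the parent of each other vertex is a neighbor closer to $o$ in $G$. Require that every vertex at distance $2$ from $o$ with a neighbor among $a_1,\ldots,a_k$ has one of them as its parent. In this proof, parents and ancestors refer to this spanning tree. Note that the only ancestor adjacent to a vertex in $G$ is its parent.

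Order the children of each vertex arbitrarily. Let $\sigma$ be the postorder of the tree, and $\tau$ its postorder after the order of the children has been reversed at every vertex. In the pair $P=(\sigma,\tau)$, every vertex precedes its ancestors in both orders. Two vertices are inverted whenever neither is an ancestor of the other.

Delete the $d-k$ vertices outside $\{o,a_1,\ldots,a_k\}$ one at a time, by non-increasing distance from $o$. The graph stays connected. Consider the deletion of a vertex $v$, and let $g(v)$ be its degree at that time. Let $Z$ consist of $v$ and its ancestors. The descendants of $v$ have already been deleted, so its $g(v)-1$ neighbors other than its parent are inverted with it.

Every $a_i$ that is neither a neighbor nor an ancestor of $v$ is inverted with $v$ and adjacent to $o\in Z$. If $j(v)=0$, there are at least $k-1\geq2$ such vertices. If $j(v)>0$, then $v$ is at distance $1$ or $2$ from $o$, so any ancestor among $a_1,\ldots,a_k$ is a neighbor of $v$, and there are $k-j(v)$ such vertices. By Theorem \ref{thm:delete}, the deletion of $v$ lowers the distance by at least
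$$
g(v)+1-\max\{0,j(v)-k+2\}.
$$

The degrees $g(v)$ sum to $e-k-\varepsilon$. By Lemma \ref{lem:restrict} and Proposition \ref{prop:star}, the pair that remains at the end has distance at least $\binom{k}{2}$. Hence
$$
\delta(P)\geq\binom{k}{2}+(e-k)+(d-k)-\lambda,
$$
which is the announced bound.
\end{proof}

It remains to choose $o$ and its neighbors so that $\lambda$ is small.

\begin{lemma}\label{lem:lambda}
If $G$ has a vertex of degree at least $3$, then $o$, $a_1$, $a_2$, and $a_3$ can be chosen so that $\lambda\leq\sqrt{12(e-d)}$.
\end{lemma}
\begin{proof}
Let $o$ be a vertex of maximum degree $D$. Fix a spanning tree that contains all the edges at $o$, and call the other $e-d$ edges \emph{chords}. Take for $a_1$, $a_2$, and $a_3$ three neighbors of $o$ incident to the fewest chords. Together, they are incident to at most $6(e-d)/D$ chords. Every edge between two of them is a chord. Moreover, all but at most one of the $j(v)$ edges that join them to a vertex $v$ are chords, as the tree would otherwise contain a cycle through $o$. Hence
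\begin{equation}\label{eq:one}
\lambda\leq\frac{6(e-d)}{D}.
\end{equation}

On the other hand, $2\varepsilon+\sum_vj(v)\leq3(D-1)$, and $\max\{0,j-1\}\leq2j/3$ when $0\leq j\leq3$. Therefore
\begin{equation}\label{eq:two}
\lambda\leq2(D-1).
\end{equation}
Multiplying (\ref{eq:one}) and (\ref{eq:two}) gives $\lambda^2\leq12(e-d)$.
\end{proof}

\section{The smallest diameter of graph associahedra}\label{sec:main}

The pairs of Section \ref{sec:pairs} give the following bounds in terms of the dimension alone.

\begin{theorem}\label{thm:degree}
If $G$ is not a path, then $\Delta(G)\geq2d-2$. If $G$ has a vertex of degree at least $4$, then $\Delta(G)\geq2d-1$. If $G$ has a vertex of degree at least $5$, or contains a spider with two legs of at least $83$ vertices each, then $\Delta(G)\geq2d$.
\end{theorem}
\begin{proof}
Cycles are covered by Proposition \ref{prop:cycle}. In the other cases, apply Corollary \ref{cor:extend} to $P'_3$, $P'_4$, $P_5$, or $Q$, using Proposition \ref{prop:star} and Theorem \ref{thm:Q}.
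\end{proof}

The first of these bounds is attained in every dimension $d\geq3$. The \emph{trident} is the spider with three legs, two of which are single vertices.

\begin{proposition}\label{prop:trident}
If $G$ is a trident, then $\Delta(G)=2d-2$.
\end{proposition}
\begin{proof}
Let $G_r$ be the path $o,t_1,\ldots,t_r$ with two more leaves $a$ and $b$ at $o$. By Theorem \ref{thm:degree}, it suffices to prove that $\Delta(G_r)\leq2r+2$. This is done by induction on $r$. The graph $G_0$ is a path with three vertices, and $\Delta(G_0)=2$. Let $r\geq1$, consider two search trees $S$ and $T$ on $G_r$, and use the notation of Lemma \ref{lem:lift} with $x=t_1$.

First assume that $\beta(S)+\beta(T)\leq2$. Rotating $x$ with one of its children lowers $\beta$ by one. After at most two rotations in total, $\{x\}$ is therefore a tube of both search trees, and both come from orders that end with $x$. Removing $x$, and joining $o$ to $t_2$ if $r\geq2$, turns $G_r$ into $G_{r-1}$. While $x$ stays last, a swap is a rotation in $G_r$ exactly when it is one in $G_{r-1}$. By induction, $S$ and $T$ are at distance at most $2+2r$.

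Now assume that $\beta(S)+\beta(T)\geq3$. The search trees $S^*$ and $T^*$ differ only on the path $a,o,b$. Let $s$ and $t$ be their respective numbers of tubes that lie in this path and contain $o$. Then $\beta(S^*)=r-1+s$ and $\beta(T^*)=r-1+t$. The distance $\ell$ between $S^*$ and $T^*$ is at most $2$, and both $s$ and $t$ are at most $3$. If $s=t=3$, then $o$ is below $a$ and $b$ in both search trees, so $\ell\leq1$. Thus $s+t+\ell\leq7$. By Lemma \ref{lem:lift}, the distance between $S$ and $T$ is at most $2(r-1)+7-3=2r+2$.
\end{proof}

The value $e+d$ is the exact diameter for a large family of graphs. Call $G$ a \emph{bouquet} if it has a vertex $o$ such that every component of $G-o$ is either a tail at $o$ or a clique whose vertices are all adjacent to $o$. These components are the \emph{branches} of the bouquet.

\begin{theorem}\label{thm:bouquet}
If $G$ is a bouquet with at least five branches, then $\Delta(G)=e+d$. If $G$ is a spider with at least five legs, or with two legs of at least $83$ vertices each, then $\Delta(G)=2d$.
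\end{theorem}
\begin{proof}
The branches that are not tails are cliques with $e-d$ edges in total. The diameter of the associahedron of a clique is its number of edges. Hence Corollary \ref{cor:upper} gives $\Delta(G)\leq e+d$ for every bouquet, and $\Delta(G)\leq2d$ for every spider.

For the lower bound, choose five neighbors of $o$ in distinct branches. Then $\varepsilon=0$ and $j(v)\leq1$ for every $v$, so $\lambda=0$, and Theorem \ref{thm:lambda} gives $\Delta(G)\geq e+d$. The remaining spiders are covered by Theorem \ref{thm:degree}.
\end{proof}

For $d\leq e\leq\binom{d+1}{2}$, let $m(d,e)$ be the least value of $\Delta(G)$ over the connected graphs with $d+1$ vertices and $e$ edges.

\begin{theorem}\label{thm:edges}
For all such $d$ and $e$,
$$
e+d-4-\sqrt{12(e-d)}\leq m(d,e)\leq e+d+\sqrt{2(e-d)}.
$$
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{thm:path} for paths, from Proposition \ref{prop:cycle} for cycles, and from Theorem \ref{thm:lambda} and Lemma \ref{lem:lambda} for all other graphs.

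For the upper bound, write $c=e-d$. If $c=0$, take a path. Otherwise, let $k$ be the integer such that $\binom{k-1}{2}<c\leq\binom{k}{2}$, and note that $k\leq d$. Choose a connected graph $H$ with $k$ vertices and $c$ edges. Add $d-k$ isolated vertices to $H$, and then one vertex adjacent to all the others. The resulting graph $G$ has $d+1$ vertices and $e$ edges. By Corollary \ref{cor:upper} and Theorem \ref{thm:MP},
$$
\Delta(G)\leq2d+\binom{k}{2}\leq e+d+k-2.
$$
As $(k-2)^2\leq(k-1)(k-2)<2c$, the proof is complete.
\end{proof}

By Theorem \ref{thm:path}, the diameter of the classical associahedron is at most $2d-2$ when $d\geq2$, and at most $2d-3$ when $d\geq4$. When $d\leq2$, the only connected graph that is not a path is the triangle, for which $\Delta(G)=3$. Together with Theorem \ref{thm:degree}, this settles the problem of Manneville and Pilaud:

\begin{theorem}
In every dimension $d$, the classical associahedron has the smallest diameter among the associahedra of connected graphs. The path is the only graph that attains this minimum, except when $d=3$.
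\end{theorem}

\section{Discussion}\label{sec:discussion}

When $d>9$, the two smallest diameters of the associahedra of connected graphs have been found to be $2d-4$ and $2d-2$. In particular, $2d-3$ does not occur. The second value is attained by the trident, which is a Dynkin diagram of type $D$. It is also the diameter of the $d$-dimensional generalized associahedron of type $D$ \cite{CP16}, although these polytopes are different in general.

\subsection{Graphs whose associahedron has diameter less than $2d$}

Such graphs are paths up to bounded modifications at their two ends:

\begin{proposition}
There is a constant $C$ such that, if $\Delta(G)<2d$, then all but at most $C$ vertices of $G$ lie on a single path made of cut vertices of degree $2$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:degree}, all degrees in $G$ are at most $4$, and $G$ contains no spider with two legs of $83$ vertices. Let $v_0,\ldots,v_\ell$ be a shortest path between two vertices at maximal distance in $G$. If $\ell<400$, then $G$ has a bounded number of vertices. Otherwise, let $M=\{v_{83},\ldots,v_{\ell-83}\}$. Since the path is induced, a third neighbor of a vertex of $M$ would produce the excluded spider. Hence all the vertices of $M$ have degree $2$.

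Suppose that $M$ lies on a cycle. A shortest such cycle is induced and has more than $200$ vertices. It is all of $G$, as any vertex attached to it would again produce the excluded spider. Since the diameter of cyclohedra is asymptotic to $5d/2$ \cite{Pou17}, the dimension $d$ is then bounded.

In the remaining case, $M$ consists of cut vertices. By the maximality of $\ell$, every other vertex is within distance $83$ of $v_{83}$ or of $v_{\ell-83}$. The number of these vertices is therefore bounded.
\end{proof}

\subsection{Remaining questions}

Two finer questions are not settled here. The first concerns the error term in Theorem \ref{thm:edges}. Its order of magnitude cannot be lowered in general, because a complete graph satisfies $\Delta(G)=e<e+d-\sqrt{2(e-d)}$. The best coefficient of $\sqrt{e-d}$ in the lower bound thus lies between $\sqrt{2}$ and $\sqrt{12}$. This term can be dropped for graphs without cycles of length $4$, since $\lambda\leq1$ for such graphs when $k=3$. It would be interesting to know whether $m(d,e)=e+d+O(1)$ whenever $e$ is at most a small constant times $d^2$.

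The second concerns the spiders with three or four legs that are not covered by Proposition \ref{prop:trident} or Theorem \ref{thm:bouquet}. The results above place their diameter between $2d-2$ and $2d$ for three legs, and between $2d-1$ and $2d$ for four legs, but do not determine it exactly.

\end{document}
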